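\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\RCAo}{\mathsf{RCA}_0^\omega}
\newcommand{\Zo}{\mathsf{Z}_2^\omega}
\newcommand{\QFAC}{\textup{\textsf{QF-AC}}}
\newcommand{\BCT}{\mathsf{BCT}}
\newcommand{\HBC}{\mathsf{HBC}}
\newcommand{\IND}{\mathsf{IND}}

\begin{document}
\title[Open sets without Gandy selection]{Open sets without computation trees or Gandy selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders proved that no type two functional computes, in the sense of Kleene's S1-S9, a point in the intersection of a sequence of dense open sets given by characteristic functions. The known proofs either build a computation tree together with its oracle by transfinite recursion, or rely on Gandy selection. We give a proof consisting of one application of Zorn's lemma and one induction on computations. The same lemma covers the Heine-Borel, Heine, Urysohn, and Tietze theorems. We also give a short proof of the upper bound via non-monotone induction, and self-contained proofs of the two associated independence results in Reverse Mathematics.
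\end{abstract}
\maketitle

\section{Introduction}
One convention applies throughout: an open set is given by its characteristic function and by nothing else. In particular, it does not come with a list of intervals. `Computable' always refers to Kleene's schemes S1-S9.

\subsection{Aim and motivation}
When dense open sets are coded by lists of intervals, the textbook proof of the Baire category theorem computes a point in their intersection. Normann and Sanders showed in \cite{open} that this theorem, and several other basic theorems about open sets, lose their effective content once the codes are removed. For most of these theorems, it suffices to observe that a computation consults its oracle at only countably many points. This observation cannot settle the case of the Baire category theorem, because the latter does have a countably based realiser (\cite[\S6]{open}). The resulting theorem, \cite[Theorem 6.6]{open}, has by far the longest proof in that paper. Our aim is to give a simple proof of it, in the following form.

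\begin{thm}\label{main}
For every functional $F$ of type two, there is a sequence $\bY=(Y_m)_{m\in\N}$ of subsets of $\R$, each omitting at most one point, such that no real computable in $F$ and $\bY$ belongs to $\bigcap_m Y_m$. In particular, no Baire realiser is computable in a functional of type two.
\end{thm}

The second assertion includes partial realisers, which need only terminate on sequences of dense open sets.

\subsection{Overview}
We first describe the two known routes to this result, and then ours.

\smallskip

First of all, the proof in \cite{open} removes each function arising in a computation from the set $Y_n$, where $n$ is the number of the program that \emph{first} produces it. To give meaning to `first', the oracle is constructed simultaneously with a transfinite sequence of trees of complete and incomplete computations. These trees carry Kleene-Brouwer orderings, and are shown to be well-founded by means of Moschovakis witnesses.

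\smallskip

Secondly, later work of the same authors uses Gandy selection (\cite{gandy}) to obtain a partial $F$-computable map sending each $F$-computable real to one of its indices; see \cite{uncount}, \cite[Theorem 3.14]{betwixt}, and most recently \cite[\S2.1]{choice}. Removing the real with index $n$ from $Y_n$ then yields the result. This is the shortest route we know of in the literature. Its difficulty lies in Gandy selection, which rests on the stage comparison theorem, proved via the recursion theorem with a case for each pair of schemes (see \cite[\S5.4]{LN}).

\smallskip

Thirdly, we keep the idea from \cite{open} of labelling a real by a program that computes it. Our observation is that the labels need not be assigned in any particular order, nor effectively. We allow a label $n$ on $x$ when program $n$ computes $x$ \emph{for every oracle consistent with the labels}, and we take a maximal such labelling. Maximality implies that a terminating computation never asks about an unlabelled real. Quantifying over all completions of a partial object is the familiar device of supervaluation, as in Kripke's fixed point construction \cite{kripke}. The complete proof is in Section~\ref{lower} and uses only the definition of S1-S9, recalled in Section~\ref{HCT}. It needs neither $\exists^2$ nor the recursion theorem, and it does not order or compare computations.

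\smallskip

Finally, we reprove the following companion results from \cite{open}. None of them is needed for Theorem~\ref{main}.
\begin{enumerate}
\item[(a)] Some Baire realiser is computable in $\IND$ and $\exists^2$ (Theorem~\ref{upper}).
\item[(b)] The system $\Zo+\QFAC^{0,1}$ does not prove the Baire category theorem (Theorem~\ref{noBCT}). Our proof avoids Gandy selection and $\mathsf{V=L}$.
\item[(c)] No type two functional computes realisers for the Heine-Borel, Heine, Urysohn, or Tietze theorems (Theorem~\ref{others}).
\item[(d)] The system $\Zo$ does not prove the countable Heine-Borel theorem for closed sets (Theorem~\ref{noHBC}).
\end{enumerate}
For (c) and (d), the counterexamples are essentially those of \cite{open}, and only their verification differs. We do not revisit the positive provability results of \cite{open}, nor its study of representations of open sets.

\section{Preliminaries}
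We fix notation for Reverse Mathematics in Section~\ref{RM} and for computability in Section~\ref{HCT}. The metatheory is $\mathsf{ZFC}$, as in \cite{open}.

\subsection{Reverse Mathematics}\label{RM}
Kohlenbach's base theory $\RCAo$ (\cite{kohlenbach}) consists of the axioms for an ordered semi-ring, the equations for the combinators and the recursor $\mathbf{R}_0$, extensionality, quantifier-free induction, and $\QFAC^{1,0}$. Here $\QFAC^{\sigma,\tau}$ is the axiom of choice for formulas $(\forall x^\sigma)(\exists y^\tau)A(x,y)$ with $A$ quantifier-free. The system $\Zo$ adds, for each $k$, the existence of a functional $\mathsf{S}^2_k$ deciding $\Sigma^1_k$-formulas with function parameters. The functional $\exists^2$ decides whether $f\in\N^\N$ has a zero, and $\mu^2$ returns the least zero if there is one.

Reals are coded by fast-converging Cauchy sequences, with the usual convention that every $g\in\N^\N$ codes a real, which we call $\rho(g)$. A set of reals is given by a $\{0,1\}$-valued functional whose value at $g$ depends only on $\rho(g)$. It is \emph{open} if it contains a ball around each of its points, and \emph{closed} if its complement is open. The real-valued representations of \cite[Definition 1.2]{open} include these, and reduce to them given $\exists^2$. We consider two principles.
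\begin{itemize}
\item $\BCT$: every sequence of dense open sets of reals has non-empty intersection.
\item $\HBC$: if a sequence of open intervals covers a closed set $C\subseteq[0,1]$, then finitely many of them do.
\end{itemize}

\subsection{Higher-order computability theory}\label{HCT}
From now on, $F$ may be any finite list of objects of type at most two, and $\bY=(Y_m)_{m\in\N}$ is a sequence of sets of reals. For an index $e$ and numbers $\vec a,c$, the relation $\{e\}(F,\bY,\vec a)=c$ is generated inductively by S1-S9 (\cite{kleene}, \cite[Ch.~5]{LN}). It is single-valued in $c$. As in \cite[Notation 6.7]{open}, we let S8 call the oracles directly, rather than through a coding into pure types. The schemes are then of two kinds.
\begin{enumerate}
\item[(K1)] Every scheme other than S8 infers a computation from finitely many earlier ones (possibly none), by a rule that does not consult $\bY$.
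\item[(K2)] The premise of S8 is that $g=\lambda b.\{d\}(F,\bY,b,\vec a)$ is total. The value is then either $H(g)$ for a type two member $H$ of $F$, or the truth value of `$\rho(g)\in Y_m$'. The index $e$ specifies $d$, as well as $H$ or $m$.
\end{enumerate}
A real is \emph{computable in $F$ and $\bY$} if it has a code of the form $\lambda b.\{d\}(F,\bY,b,\vec a)$.

\section{The Baire category theorem}
\subsection{Introduction}
We prove Theorem~\ref{main} in Section~\ref{lower}, the upper bound in Section~\ref{ind}, and the independence of $\BCT$ in Section~\ref{models}. The following notion is from \cite{open}.

\begin{defi}
A \emph{Baire realiser} is a functional $\xi$ such that $\xi(\bY)\in\bigcap_mY_m$ whenever all $Y_m$ are dense and open.
\end{defi}

\subsection{Computability theory: the lower bound}\label{lower}
Fix $F$, and number the pairs $(d,\vec a)$ by the positive integers. If $(d,\vec a)$ has number $n$, write $\varphi_n(\bY)$ for the partial function $\lambda b.\{d\}(F,\bY,b,\vec a)$.

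\begin{defi}
A \emph{labelling} is a partial map $p$ from $\R$ to the positive integers.
\begin{itemize}
\item A sequence $\bY$ \emph{obeys} $p$ if $x\in Y_m\leftrightarrow m\neq p(x)$ for all $x\in\dom p$ and $m\in\N$.
\item The labelling $p$ is \emph{sound} if for all $x\in\dom p$ and all $\bY$ obeying $p$, the function $\varphi_{p(x)}(\bY)$ is total and codes $x$.
\end{itemize}
\end{defi}

The sequence $\bY^p$ given by $Y^p_m:=\R\setminus p^{-1}(m)$ obeys $p$. Hence a sound labelling is injective: a real with label $n$ must be the one coded by $\varphi_n(\bY^p)$.

\begin{lemma}\label{key}
There is a sound labelling $p$ such that for every $\bY$ obeying $p$:
\begin{enumerate}
\item[(a)] if $\{e\}(F,\bY,\vec a)=c$, then $\{e\}(F,\bZ,\vec a)=c$ for every $\bZ$ obeying $p$;
\item[(b)] every real computable in $F$ and $\bY$ belongs to $\dom p$.
\end{enumerate}
\end{lemma}
\begin{proof}
A sequence that obeys a labelling also obeys its restrictions. So the union of a chain of sound labellings is sound, as is the empty labelling. By Zorn's lemma, there is a maximal sound labelling $p$. For any $n$ and total $g$, we have:
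\begin{equation}\label{max}
\text{if $\varphi_n(\bZ)=g$ for all $\bZ$ obeying $p$, then $\rho(g)\in\dom p$.}
\end{equation}
Indeed, otherwise $p\cup\{(\rho(g),n)\}$ would be a larger sound labelling.

We prove (a) by induction on the computation $\{e\}(F,\bY,\vec a)=c$. In case (K1), the premises hold for $\bZ$ by the induction hypothesis, and the same rule applies. In case (K2), the premise is that some $g=\varphi_n(\bY)$ is total. By the induction hypothesis, $\varphi_n(\bZ)=g$ for all $\bZ$ obeying $p$. If $g$ is passed to a member of $F$, the value is therefore the same for $\bZ$. If the question is whether $\rho(g)\in Y_m$, then $\rho(g)\in\dom p$ by \eqref{max}, so all sequences obeying $p$ give the same answer.

Item (b) is immediate from (a) and \eqref{max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $p$ from Lemma~\ref{key} and let $\bY=\bY^p$. Since $p$ is injective, each $Y_m$ omits at most one point, and is thus dense and open. Moreover, $\bigcap_mY_m=\R\setminus\dom p$, and this set contains no real computable in $F$ and $\bY$ by item (b). If a Baire realiser $\xi$ were computable in $F$, then $\xi(\bY)$ would be such a real.
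\end{proof}

\begin{rem}
The proof works verbatim for $\N^\N$, with $\rho$ the identity. The Axiom of Choice is also inessential: one reaches a sound $p$ satisfying \eqref{max} by transfinite recursion, adding at each step the pair $(\rho(g),n)$ for the least $n$ at which \eqref{max} fails.
\end{rem}

\subsection{Computability theory: the upper bound}\label{ind}
For any $\Gamma:2^\N\to2^\N$, the set $\IND(\Gamma)$ is obtained from $\emptyset$ by iterating $B\mapsto B\cup\Gamma(B)$, with unions at limit stages, until nothing more is added. The next theorem is \cite[Theorem 6.5]{open}. In place of the ordered system of `attempts' used there, we run the textbook algorithm and record which intervals have been refuted. Such learning from counterexamples is in the spirit of \cite{AB}.

\begin{thm}\label{upper}
There is a total Baire realiser computable in $\IND$ and $\exists^2$.
\end{thm}
\begin{proof}
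Let $I$ range over closed rational intervals of positive length, and code pairs $(n,I)$ by numbers. Given a set $B$ of such pairs, let $I_n$ be the first interval of length at most $2^{-n}$ such that $(n,I_n)\notin B$ and, if $n>0$, $I_n\subseteq I_{n-1}$. Let $x(B)$ be the common point of the $I_n$ if they all exist, and $0$ otherwise. Define
\[
\Gamma(B):=\{(n,I): x(B)\in I\setminus Y_n\}\qquad\text{and}\qquad \xi(\bY):=x(\IND(\Gamma)).
\]
Then $\xi$ is total and computable in $\IND$ and $\exists^2$.

Suppose that all $Y_n$ are dense and open, and put $B=\IND(\Gamma)$. No pair $(n,I)$ with $I\subseteq Y_n$ lies in any value of $\Gamma$, so none lies in $B$. Every interval has arbitrarily short subintervals inside $Y_n$, so all the $I_n$ for $B$ exist. Now $x(B)\in I_n$, while $(n,I_n)\notin B\supseteq\Gamma(B)$. Hence $x(B)\in Y_n$ for all $n$.
\end{proof}

\subsection{Reverse Mathematics}\label{models}
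To turn the maximality argument into a model, we use the standard extensional collapse of a term structure. See \cite{hunter} and \cite[\S4]{vitali} for term models and this collapse in higher-order Reverse Mathematics. The only twist is that we evaluate terms under several interpretations at once.

A type has \emph{level} at most $1$ if all its arguments have type $0$, and level at most $2$ if all its arguments have level at most $1$. Let $K$ be a countable set of objects of level at most $2$ from the full type structure. We assume that $K$ contains the arithmetical operations, $\mu^2$, all $\mathsf{S}^2_k$, and Skolem functions for all formulas of second-order arithmetic.

A \emph{term} is a closed term of G\"odel's $T$ with constants from $K$ and finitely many further constants, called \emph{unknowns}. A \emph{world} $w$ interprets the unknowns in the full type structure, and thereby gives each term $t$ a value $t^w$. Given a non-empty set $W$ of worlds, a term of level at most $1$ is \emph{settled} if it has the same value in all $w\in W$.

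\begin{lemma}\label{collapse}
There is a model $\M(W)$ of $\Zo$ whose elements are named by terms, with application given by application of terms, such that the following hold.
\begin{enumerate}
\item[(a)] A term of level at most $1$ is a name if and only if it is settled, and then it names its value.
\item[(b)] A term of level $2$ is a name if and only if it takes settled arguments to settled numbers.
\item[(c)] A term is a name if all unknowns in it are names.
\end{enumerate}
\end{lemma}
\begin{proof}
At type $0$, let $s\approx t$ mean that $s$ and $t$ are settled with the same value. At type $\sigma\to\tau$, let it mean that $su\approx tv$ whenever $u\approx v$. By induction on types, $\approx$ is symmetric and transitive, and depends only on the values of the terms in the worlds of $W$. Call $t$ a \emph{name} if $t\approx t$, and let $\M(W)$ consist of the names modulo $\approx$. Application is well-defined and extensional by the definition of $\approx$.

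A settled term of type $0$ can be replaced by a numeral. So at level $1$ as well, $s\approx t$ means that $s$ and $t$ are settled with the same value. This gives (a), and hence (b). In particular, each member of $K$ names its own restriction to the model. The combinators and recursors are names by their defining equations, using induction on the numerical argument for the latter. Names are closed under application, so (c) follows.

The numbers of $\M(W)$ are standard and the defining equations hold in every world. This yields all axioms of $\RCAo$ except $\QFAC^{1,0}$, which follows using $\mu^2$. Finally, the type $1$ objects are closed under the Skolem functions. By the Tarski-Vaught test, second-order formulas are absolute for $\M(W)$, so each $\mathsf{S}^2_k$ satisfies its axiom.
\end{proof}

\begin{thm}\label{noBCT}
The system $\Zo+\QFAC^{0,1}$ does not prove $\BCT$.
\end{thm}
\begin{proof}
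Include in $K$ a map $c:\N^\N\to\N^\N$ such that $c(f)$ codes $\rho(f)$ and depends only on $\rho(f)$. Take unknowns $G$ of type $1\to0$ and $E$ of type $0\to0\to1$. List the terms of type $1$ as $(t_n)_{n\in\N}$, and those of type $0\to1\to0$ as $(s_m)_{m\in\N}$. For partial maps $p$ from $\N^\N$ to $\N$ and $q$ from $\N^2$ to $\N^\N$, let $W(p,q)$ be the non-empty set of worlds in which $G$ extends $p$ and $E$ extends $q$. Call $(p,q)$ \emph{sound} if for all $w\in W(p,q)$,
\[
p(f)=n\ \Rightarrow\ t_n^w=f \qquad\text{and}\qquad q(m,k)=f\ \Rightarrow\ s_m^w(k,f)=0.
\]
As before, $p$ is then injective, and there is a maximal sound pair $(p,q)$. Let $\M=\M(W(p,q))$.

If $t_n$ is settled with value $f$, then $f\in\dom p$, since otherwise $(f,n)$ could be added to $p$. By Lemma~\ref{collapse}(b), $G$ names an element of $\M$, which agrees with $p$ and is thus injective. So $\M$ contains the sequence of sets $Y_n:=\{x:G(c(x))\neq n\}$. Each omits at most one real, and their intersection is empty. Hence $\BCT$ fails in $\M$.

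For $\QFAC^{0,1}$, a quantifier-free formula $A(k,f)$ with parameters from $\M$ is equivalent to $s_m(k,f)=0$ for some name $s_m$. Suppose $\M$ satisfies $(\forall k)(\exists f)A(k,f)$. Then for each $k$ there is $f$ with $s_m^w(k,f)=0$ for all $w\in W(p,q)$, so $(m,k)\in\dom q$ by maximality. Thus the term $E(m)$, which has level $1$, is settled. By soundness, it names a choice function for $A$.
\end{proof}

\section{The Heine-Borel theorem}
We finish by applying Lemmas~\ref{key} and~\ref{collapse} to $\HBC$ and related theorems.

\subsection{Computability theory}
Here we only need that the domain of the labelling is countable. Item (a) below is \cite[Theorem 3.10]{open}.

\begin{thm}\label{others}
No type two functional computes any of the following from a closed set $C\subseteq[0,1]$ and the other data.
\begin{enumerate}
\item[(a)] \textup{(Heine-Borel)} For rational open intervals $(U_n)_{n\in\N}$ covering $C$, a number $k$ with $C\subseteq\bigcup_{n\leq k}U_n$.
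\item[(b)] \textup{(Heine)} For $f:\R\to\R$ continuous on $C$, a rational $\delta>0$ such that $|f(x)-f(y)|<1$ for all $x,y\in C$ with $|x-y|<\delta$.
\item[(c)] \textup{(Urysohn)} A continuous $g:\R\to[0,1]$ that vanishes exactly on $C$.
\item[(d)] \textup{(Tietze)} For $f:\R\to\R$ continuous on $C$, a function $g$ that is continuous on $[0,1]$ and agrees with $f$ on $C$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $F$ list the given functional, the intervals $U_n=(\frac{1}{n+2},1)$, and the function $f(x)=1/x$ with $f(0)=0$. Take $p$ from Lemma~\ref{key}, and present $C$ through its complement $Y_0$. No real has label $0$, so $\bY^p$ presents $\emptyset$. For finite $C\subseteq(0,1)\setminus\dom p$, the sequence $\bY^p$ with $Y^p_0$ replaced by $\R\setminus C$ still obeys $p$. Hence an algorithm for any of the four tasks has the same output on $C$ as on $\emptyset$. In (c) and (d), this holds for the values of $g$ at rationals, and so on $[0,1]$ by continuity.

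Since $\dom p$ is countable, we can choose $C$ so that this output is wrong. In (a), take one point below $\frac1{k+2}$. In (b), take two points less than $\delta$ apart whose reciprocals differ by more than $1$. In (c), take any one point. In (d), take one point $z$ with $1/z>\max_{[0,1]}g$.
\end{proof}

\subsection{Reverse Mathematics}
As in \cite[Theorem 3.5]{open}, we use a sequence converging to a point of the Cantor set that is missing from the model.

\begin{thm}\label{noHBC}
The system $\Zo$ does not prove $\HBC$.
\end{thm}
\begin{proof}
Let $(U_n)_{n\in\N}$ list the gaps of the middle-third Cantor set. Let $K_0$ be $K$ together with this sequence and the characteristic function of equality of reals. Given $K_n$, let $A_n$ be the countable set of reals coded by type $1$ terms over $K_n$ without unknowns. Choose $y_n\in U_n\setminus A_n$, and obtain $K_{n+1}$ by adding a code of $y_n$ to $K_n$.

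Pick $z$ in the Cantor set outside $\bigcup_nA_n$. Every neighbourhood of $z$ contains infinitely many gaps, so a subsequence of $(y_n)_{n\in\N}$ converges to $z$. Let $C$ be the set of its members. Then $C_n:=C\cap A_n$ is contained in $\{y_0,\dots,y_{n-1}\}$, so its characteristic function $\chi_{C_n}$ is given by a term over $K_n$.

We claim that every type $1$ term $t$ over $K_n\cup\{\chi_C\}$ codes a real in $A_n$. Regard $\chi_C$ as an unknown $X$, and apply Lemma~\ref{collapse} over $K_n$ to the two worlds $X=\chi_C$ and $X=\chi_{C_n}$. Evaluating in the second world shows that every settled type $1$ term codes a real in $A_n$. The two interpretations of $X$ agree on such reals, so $X$ is a name by item (b) of the lemma. By items (c) and (a), $t$ is settled, which proves the claim.

Now apply Lemma~\ref{collapse} over $\bigcup_nK_n\cup\{\chi_C\}$, with no unknowns, to obtain a model $\M$ of $\Zo$. By the claim, $z$ is not a real of $\M$. Since $z$ is the only accumulation point of $C$, the set $C$ is closed in $\M$. All its infinitely many points lie in $\M$, they are covered by the $U_n$, and each $U_n$ contains at most one of them. Hence $\HBC$ fails in $\M$.
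\end{proof}

\end{document}
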